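# Tangent weights of Kazhdan–Lusztig varieties from a 2×2 matrix identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Kreiman characterized the integrally indecomposable weights of the tangent space of a Kazhdan–Lusztig variety, using equivariant K-theory and the topology of subword complexes. We give a short proof that uses only the Bruhat decomposition and a Gauss factorization in $SL_2$. It works in every characteristic, and it shows that one direction of the theorem needs no indecomposability hypothesis.

## 1. Introduction

Let $G$ be a connected semisimple group over an algebraically closed field $k$. Fix opposite Borel subgroups $B$ and $B^-$, with maximal torus $T=B\cap B^-$, roots $\Phi=\Phi^+\sqcup\Phi^-$, and Weyl group $W$ with its Bruhat order. For $w\le x$ in $W$, put

$$X^w=\overline{B^-wB/B},\qquad V=BxB/B,\qquad Y=Y_x^w=V\cap X^w .$$

Thus $Y$ is the Kazhdan–Lusztig variety. We give it the reduced structure, which agrees with the scheme-theoretic intersection (see Section 4). We write $T_xY$ for its Zariski tangent space at $xB$. A *weight* is a character of $T$, written additively, and $\Phi(E)$ is the set of weights of a $T$-module $E$.

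A *word* is a sequence of simple reflections, and a *subword* is a subsequence. The *Demazure product* of a word is defined recursively: $\delta(\varnothing)=1$, and $\delta(\mathbf q,s)$ is the longer of $\delta(\mathbf q)$ and $\delta(\mathbf q)s$.

Fix a reduced word $(s_1,\dots,s_l)$ for $x$. Let $\alpha_i$ be the simple root of $s_i$, and set

$$\gamma_i=s_1\cdots s_{i-1}(\alpha_i),\qquad z_i=\delta(s_1,\dots,\widehat{s_i},\dots,s_l),\qquad \Gamma=\{\gamma_i : z_i\ge w\}.$$

The $\gamma_i$ are distinct and form the inversion set $I(x^{-1})=\Phi^+\cap x\Phi^-$. One calls $\gamma_j$ *integrally indecomposable in $I(x^{-1})$* if it is not a nonnegative integer combination of the other $\gamma_i$.

**Theorem.** *For $1\le j\le l$, consider the following conditions.*

* (i) *$\gamma_j$ is a weight of $T_xY$.*
* (ii) *The word $(s_1,\dots,\widehat{s_j},\dots,s_l)$ has a subword that is a reduced word for $w$.*
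* (iii) *$z_j\ge w$.*

*Then (i) ⇒ (ii) ⇔ (iii) always. All three are equivalent if $\gamma_j$ is integrally indecomposable in $I(x^{-1})$. More generally, they are equivalent if $\gamma_j$ is not a sum of two or more elements of $\Gamma$, with repetitions allowed.*

### Previous results

Tangent spaces to Schubert varieties were described by Lakshmibai and Seshadri in type $A$, and by Lakshmibai in the other classical types; see [BL, Chapter 5].

For integrally indecomposable $\gamma_j$ and $\operatorname{char}k=0$, the equivalence of (i), (ii) and (iii) is the main theorem of Graham and Kreiman [GK1, Theorem A]. The equivalence of (ii) and (iii) is due to Knutson and Miller [KM, Lemma 3.4]. The proof in [GK1] has three main ingredients:

1. the relation between the character of a tangent cone and a class in equivariant K-theory;
2. the Graham–Willems formula for the restriction of a Schubert class to a fixed point;
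3. the Knutson–Miller theorem that subword complexes are balls or spheres, with its description of their boundaries.

For arbitrary weights, the sequel [GK2, Theorem 1.4] uses the same methods to show that $\Phi(T_xY)$ lies in the cone generated by $\Gamma$.

I know of no other written proof of Theorem A of [GK1]. It can also be deduced from Knutson's degeneration of $Y$ to the Stanley–Reisner scheme of a subword complex [Kn1, Kn2], but that route rests on a much stronger theorem.

### What is new

The contribution of this paper is the proof. It uses none of the three ingredients above, and no degeneration. It also does not use normality, Cohen–Macaulayness, or even irreducibility of $Y$.

The cell $V$ has standard coordinates $t_1,\dots,t_l$. A one-line identity of double cosets shows that, for every $j$, condition (iii) says exactly that $t_j$ is a nonzero function on $Y$. Condition (i) says that $t_j$ is nonzero modulo the square of the maximal ideal at $xB$. For an indecomposable weight, these two statements are the same.

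There are two by-products beyond the statement in [GK1]. First, the characteristic is arbitrary. Second, $\Phi(T_xY)$ lies in $\Gamma$ itself, and not only in the cone that $\Gamma$ generates. The second can also be read off from the initial ideal in [Kn2].

The matrix manipulation behind the double coset identity is known in the theory of braid varieties as *opening a crossing*. See Casals, Gorsky, Gorsky and Simental [CGGS, §2], and also [CGGLSS, §5]. We need only a set-theoretic form of it, which we prove in full.

## 2. Textbook facts

For a simple reflection $s$ with root $\alpha$, let $\varphi_\alpha:SL_2\to G$ be the associated homomorphism. Put

$$u_\alpha(t)=\varphi_\alpha\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \dot s=\varphi_\alpha\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad g_s(t)=u_\alpha(t)\dot s .$$

Write $U_\beta$ for the root subgroup of a root $\beta$, and let

$$L_s=\{g_s(t):t\in k\}=U_\alpha\dot s=\dot s\,U_{-\alpha}.$$

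We abbreviate $g_i=g_{s_i}$ and $L_i=L_{s_i}$. We use the following standard facts. For (A)–(D) see [Sp, Chapter 8], and for (E) see [Hu, §§5.8, 5.10].

**(A)** We have $L_sB=BsB$ and $B^-L_s=B^-sB^-$. The second equality is obtained from the first by exchanging $B$ with $B^-$ and taking inverses.

**(B)** The product $BvB\cdot BsB$ equals $BvsB$ if $vs>v$, and equals $BvB\cup BvsB$ if $vs<v$.

**(C)** The map
$$\mathbb A^l\to V,\qquad (t_1,\dots,t_l)\mapsto g_1(t_1)\cdots g_l(t_l)B,$$
is an isomorphism sending $0$ to $xB$. The coordinate function $t_i$ has weight $-\gamma_i$.

Indeed, moving the $\dot s_i$ to the right turns this map into the usual parametrization $u_{\gamma_1}(t_1)\cdots u_{\gamma_l}(t_l)\,xB$ of the cell by root subgroups. Here $u_{\gamma_i}$ is the conjugate of $u_{\alpha_i}$ by $\dot s_1\cdots\dot s_{i-1}$.

**(D)** The variety $X^w$ meets $BvB/B$ if and only if $w\le v$.

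This is the usual criterion $vB\in X^w\Leftrightarrow w\le v$, because $X^w$ is closed and $T$-stable and every $T$-orbit in $BvB/B$ has $vB$ in its closure.

**(E)** Every word has a reduced subword with the same product. The products of the subwords of a reduced word for $v$ form the Bruhat interval $[1,v]$.

## 3. Proof of the theorem

For a word $\mathbf q=(q_1,\dots,q_m)$, put $C(\mathbf q)=Bq_1Bq_2\cdots Bq_mB$, with $C(\varnothing)=B$. The following lemma is well known. We include its proof for completeness.

**Lemma.** *For any word $\mathbf q$, the following are equivalent:*

* (a) *$X^w$ meets $C(\mathbf q)/B$;*
* (b) *$\mathbf q$ has a subword that is a reduced word for $w$;*
* (c) *$w\le\delta(\mathbf q)$.*

*Proof.* If $vs>v$, then $[1,v]\cdot\{1,s\}=[1,vs]$ by (E). If $vs<v$, the same identity gives $[1,v]=[1,vs]\cdot\{1,s\}$, and so $[1,v]\cdot\{1,s\}=[1,v]$. By induction,

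$$\{1,q_1\}\cdots\{1,q_m\}=[1,\delta(\mathbf q)].$$

The left side is the set of products of subwords of $\mathbf q$. By (E), this proves (b) ⇔ (c).

By (B), $C(\mathbf q)$ is a union of double cosets $BvB$ with $v$ in this set, and $v=\delta(\mathbf q)$ occurs. So (D) gives (a) ⇔ (c). ∎

The next statement is the key step. It makes no assumption on $\gamma_j$.

**Proposition.** *The function $t_j$ is not identically zero on $Y$ if and only if $z_j\ge w$.*

*Proof.* Let $c\in k$ be nonzero. The factorization

$$\begin{pmatrix}c&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}\begin{pmatrix}c&-1\\0&c^{-1}\end{pmatrix}$$

shows that $g_j(c)=b^-b$ with $b^-\in B^-$ and $b\in B$. Repeated use of (A) gives

$$B^-L_1\cdots L_{j-1}=B^-s_1B^-\cdots s_{j-1}B^-,\qquad L_{j+1}\cdots L_lB=Bs_{j+1}B\cdots s_lB .$$

The first set absorbs $b^-$ on the right, and the second absorbs $b$ on the left. Therefore

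$$B^-L_1\cdots L_{j-1}\;g_j(c)\;L_{j+1}\cdots L_lB\;=\;B^-L_1\cdots L_{j-1}L_{j+1}\cdots L_lB. \tag{$*$}$$

Let $H_c\subset V$ be the hyperplane $t_j=c$, and let $\mathbf q=(s_1,\dots,\widehat{s_j},\dots,s_l)$. By (C) and (A), identity $(*)$ says that

$$B^-H_c=B^-C(\mathbf q)/B .$$

Since $X^w$ is $B^-$-stable, it meets $H_c$ if and only if it meets $C(\mathbf q)/B$. By the Lemma, this happens if and only if $w\le z_j$. Hence $t_j$ takes every nonzero value on $Y$ if $w\le z_j$, and takes no nonzero value otherwise. ∎

*Proof of the Theorem.* The Lemma gives (ii) ⇔ (iii).

Regard the $t_i$ as elements of the coordinate ring $k[Y]$. They generate the maximal ideal $\mathfrak m$ of the point $xB$. Their classes span the cotangent space $\mathfrak m/\mathfrak m^2$, and their weights $-\gamma_i$ are distinct. Together with the Proposition, this gives

$$\text{(i)}\iff t_j\notin\mathfrak m^2,\qquad\qquad \text{(iii)}\iff t_j\ne0\ \text{ in }k[Y].$$

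In particular, (i) implies (iii).

By the Proposition again, $\mathfrak m^2$ is spanned by the monomials of degree at least two in those $t_i$ with $\gamma_i\in\Gamma$. Suppose that $\gamma_j$ is not a sum of two or more elements of $\Gamma$. Then none of these monomials has weight $-\gamma_j$, so $t_j\in\mathfrak m^2$ forces $t_j=0$. Thus (iii) implies (i).

This applies when $\gamma_j$ is integrally indecomposable in $I(x^{-1})$. Indeed, by comparing heights, an expression of $\gamma_j$ as a sum of two or more of the $\gamma_i$ cannot involve $\gamma_j$ itself, so it would be an integral decomposition. ∎

**Example.** Let $G=SL_3$, with simple reflections $\sigma_1,\sigma_2$, and take the word $(\sigma_1,\sigma_2,\sigma_1)$. Then $\gamma_2=\gamma_1+\gamma_3$, $z_2=\sigma_1$, and

$$g_1(t_1)g_2(t_2)g_3(t_3)=\begin{pmatrix}t_1t_3-t_2&-t_1&1\\ t_3&-1&0\\ 1&0&0\end{pmatrix}.$$

The divisor $X^{\sigma_r}$ is cut out by the leading $r\times r$ minor.

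* For $w=\sigma_2\not\le z_2$, we get $Y=\{t_2=0\}$, as the Proposition predicts.
* For $w=\sigma_1\le z_2$, we get $Y=\{t_2=t_1t_3\}$. Here $t_2$ is nonzero but lies in $\mathfrak m^2$. So (iii) ⇒ (i) does need a hypothesis, as already observed in [GK1].

**Remark.** The longer form of the theorem, [GK1, Theorem 5.8], lists three further conditions. After unwinding the definitions, each says either that some reduced subword for $w$ omits position $j$, or that some subword with Demazure product $w$ omits position $j$. Both are equivalent to (ii): a reduced word for $w$ has Demazure product $w$, and by the Lemma any word with Demazure product $w$ contains a reduced word for $w$.

## 4. Schubert varieties and partial flag varieties

For completeness, we derive the applications given in [GK1]. The only additional input is the standard local product decomposition of Kazhdan and Lusztig [KL, Lemma A.4], whose proof we recall.

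Let $P\supseteq B$ be a parabolic subgroup, and let $W^P$ be the set of minimal length coset representatives. Let $U_P^-$ be the unipotent radical of the opposite parabolic, with set of roots $\Phi_P^-$. For $w\le x$ in $W^P$, put $X_P^w=\overline{B^-wP/P}$ and $V_P=BxP/P$. Let $Y_P$ be their scheme-theoretic intersection.

An element $x$ is *cominuscule* if some linear functional on the real span of the roots takes the value $-1$ on all of $I(x^{-1})$. A maximal parabolic is *cominuscule* if its simple root has coefficient $1$ in the highest root.

**Corollary.** *The scheme $Y_P$ is reduced and $T$-equivariantly isomorphic to $Y$, and*

$$\Phi(T_xX_P^w)=(x\Phi_P^-\cap\Phi^-)\ \sqcup\ \Phi(T_xY).$$

*If $x$ is cominuscule, and in particular if $P$ is cominuscule, then*

$$\Phi(T_xX_P^w)=(x\Phi_P^-\cap\Phi^-)\ \sqcup\ \{\gamma_j: z_j\ge w\}.$$

*Proof.* Let $N=xU_P^-x^{-1}$. The map $n\mapsto nxP$ identifies $N$ with an open neighbourhood of $xP$. As a variety, $N$ is the product of its root subgroups in any order. So $N\cong N^-\times N^+$, where $N^\pm$ is the subgroup with roots $x\Phi_P^-\cap\Phi^\pm$.

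Since $x\in W^P$, it sends the negative roots of the Levi subgroup of $P$ to negative roots. Hence $x\Phi_P^-\cap\Phi^+=I(x^{-1})$. It follows that the projection $\pi:G/B\to G/P$ maps $V$ isomorphically onto $V_P=N^+xP/P$. The neighbourhood is therefore $T$-equivariantly isomorphic to $N^-\times V_P$.

Because $X_P^w$ is $N^-$-stable, its intersection with this neighbourhood is the scheme $N^-\times Y_P$. This scheme is open in a variety, so $Y_P$ is reduced. Since $w\in W^P$, we have $\pi^{-1}(X_P^w)=X^w$, so $\pi$ identifies $Y$ with $Y_P$. Taking the tangent space of the product gives the first formula.

If $x$ is cominuscule, applying the linear functional shows that no $\gamma_j$ is a sum of two or more of the $\gamma_i$. The Theorem then gives the second formula.

Finally, suppose $P$ is cominuscule with simple root $\alpha$. Every root in $\Phi_P^-$ has $\alpha$-coefficient $-1$. Since $I(x^{-1})\subseteq x\Phi_P^-$, the element $x$ is cominuscule. ∎
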